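\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[theorem]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title[A short proof of Galois rigidity]{A short proof that the Vojta conjecture implies Galois rigidity in dynamical families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hindes proved, under the Vojta or Hall--Lang conjecture, that one finite level decides the surjectivity of the arboreal Galois representations in a 1-parameter family of quadratic polynomials, and that the stable members have images of bounded index. We give a short proof of a slightly stronger statement. Both conclusions come from a single induction, which produces a transposition at each level. The argument quotes no result from arithmetic dynamics or from the theory of heights.
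\end{abstract}
\maketitle

Whether the $\ell$-adic representation of an elliptic curve is surjective can be decided modulo a fixed power of $\ell$, because the Frattini subgroup of $\GL_2(\Z_\ell)$ is open. Group theory offers no such test for the arboreal representation of a quadratic polynomial, since the automorphism group of the infinite binary rooted tree has infinitely many open subgroups of index two. Indeed, Jones \cite{Jones12} found a quadratic polynomial whose representation is surjective through level $8$ and yet is not surjective. Hindes \cite{Hindes} discovered that, within a 1-parameter family, standard diophantine conjectures restore a finite test. The purpose of this note is to give a simpler proof of his theorem.

\emph{Notation}: Let $\gamma,c\in\Z[t]$, put $\phi(x)=(x-\gamma(t))^2+c(t)$, and write $\phi_a$ for the result of substituting $a\in\Z$ for $t$. The family is \emph{isotrivial} when $c-\gamma$ is constant. A quadratic polynomial $f$ is \emph{stable} when all its iterates $f^n$ are irreducible, and $G_n(f)$ denotes the Galois group of $f^n$. If $f^n$ is separable, then the roots of $f^0=x,f,\dots,f^n$ form the levels of a binary rooted tree $T_n$, in which the parent of $\alpha$ is $f(\alpha)$. Then $G_n(f)$ is a subgroup of $\Aut(T_n)$, a group of order $2^{2^n-1}$. If $f^n$ is not separable, then fewer than $2^n-1$ successive square roots generate its splitting field. Thus $G_n(f)\cong\Aut(T_n)$ always means that $f^n$ is separable and that $G_n(f)$ is the whole group. Inverse limits give $G_\infty(f)\leq\Aut(T_\infty)$.

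\begin{theorem}\label{Rigidity}
Assume either the Vojta conjecture or the Hall--Lang conjecture. Let $\phi$ be non-isotrivial, and consider the finite, effectively computable set
\[F_\phi:=\big\{a\in\Z\;\big\vert\;c(a)-\gamma(a)\in\{0,-1,-2\}\big\}.\]
There is an integer $n_\phi>0$ with the following property. If $a\in\Z\smallsetminus F_\phi$ and $\phi_a^{n_\phi}$ is irreducible, then $\phi_a$ is stable and $G_\infty(\phi_a)$ is the full preimage of $G_{n_\phi}(\phi_a)$ in $\Aut(T_\infty)$. In particular, for all integers $a\notin F_\phi$:
\begin{enumerate}
\item[\textup{(1)}] if $G_{n_\phi}(\phi_a)\cong\Aut(T_{n_\phi})$, then $G_\infty(\phi_a)\cong\Aut(T_\infty)$;
\item[\textup{(2)}] if $\phi_a$ is stable, then $[\Aut(T_\infty):G_\infty(\phi_a)]\leq 2^{2^{n_\phi}-n_\phi-1}$.
\end{enumerate}
\end{theorem}

Statements (1) and (2) are the conclusions of \cite[Theorem 1]{Hindes}. That theorem has the additional hypothesis $\phi(\gamma)\cdot\phi^2(\gamma)\neq0$, and its exceptional set contains ours.

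Like Hindes, we look for a new prime of odd multiplicity in the critical orbit by placing that orbit on a quadratic twist. His proof bounds the resulting point with canonical heights and Ingram's uniform lower bound for them \cite{Ingram}. It then passes to Galois groups through a stability criterion, a Kummer-theoretic maximality criterion and a discriminant formula for iterates (cf.\ \cite{Jones08,Stoll92}). Looper's later uniform index theorem for unicritical polynomials \cite{Looper} also depends on Ingram's bound, and it assumes the $abc$ conjecture as well. We need none of these tools. Two elementary inequalities do the work of the heights. On the Galois side we solve $f^n=0$ by $p$-adic square roots and read off a transposition, which gives maximality and irreducibility at the same time.

A traditional reason to compute $G_\infty(f)$ is that it controls the set $\mathcal{P}_f(b)$ of primes dividing at least one of $f(b),f^2(b),\dots$. For a monic quadratic $f\in\Z[x]$ with $G_\infty(f)\cong\Aut(T_\infty)$, this set has density zero for every $b\in\Z$; see \cite[Theorem 4.1]{Survey}. Theorem \ref{Rigidity} has the following consequence, whose second part is Hindes's application.

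\begin{corollary}\label{Hilbert}
In the situation of Theorem \ref{Rigidity}, suppose that $\phi$ is stable over $\Q(t)$. Then the following hold for all integers $a$ outside a thin set.
\begin{enumerate}
\item[\textup{(1)}] The polynomial $\phi_a$ is stable, and $[\Aut(T_\infty):G_\infty(\phi_a)]$ is finite and independent of $a$.
\item[\textup{(2)}] If $G_\infty(\phi)\cong\Aut(T_\infty)$, then this index is $1$, and $\mathcal{P}_{\phi_a}(b)$ has density zero for all $b\in\Z$.
\end{enumerate}
\end{corollary}

As in \cite{Hindes}, the conjectures enter only through a polynomial bound for integral points. For $g\in\Z[X]$, let $\|g\|$ be the sum of the absolute values of the coefficients. This norm is subadditive and submultiplicative.

\begin{conjecture}\label{conj}
Let $e\geq3$. There is a constant $C=C(e)\geq1$ such that, whenever $g\in\Z[X]$ is separable of degree $e$ and takes a square value at $x\in\Z$, we have $|x|\leq\|g\|^C$.
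\end{conjecture}

\begin{remark}\label{hyp}
Such a $g$ has $\|g\|\geq2$, so constant factors can be absorbed into the exponent, and this is a restatement of \cite[Conjecture 1]{Hindes}. The case $e=3$ is the Hall--Lang conjecture \cite[IX.7]{Silverman}. (It is usually stated for $y^2=x^3+Ax+B$, to which $y^2=\sum g_ix^i$ is reduced by $(x,y)\mapsto(9g_3x+3g_2,\,27g_3y)$.) The case $e=5$ follows from the Vojta conjecture by a theorem of Ih \cite{Ih}; see also \cite[\S2.1]{Stoll11}.
\end{remark}

\begin{proof}[Proof \,(Theorem)]
By Remark \ref{hyp}, Conjecture \ref{conj} holds for $e=2^r+1$, with $r=1$ or $r=2$. Fix this $r$ and the constant $C$. For an integer $a\notin F_\phi$, put
\[H=5\big(|\gamma(a)|+|c(a)|+1\big)\qquad\text{and}\qquad L=\tfrac32\,|c(a)-\gamma(a)|,\]
so that $H>L>1$. Since $c-\gamma$ is not constant, $\log H/\log L$ has a finite limit as $|a|\to\infty$. Hence its supremum $\nu$ over $a\notin F_\phi$ is finite, and we define
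\begin{equation}\label{level}
n_\phi:=\big\lceil 12+2\log_2(C\nu)\big\rceil.
\end{equation}

Now fix $a\notin F_\phi$, and write $f,\gamma,c$ for $\phi_a,\gamma(a),c(a)$. Put $c_j=f^j(\gamma)$, $u_j=c_j-\gamma$ and $k=c-\gamma$. Then $u_0=0$, $u_{j+1}=u_j^2+k$ and $c_{j+1}=u_j^2+c$.

We need two inequalities. As $k\notin\{0,-1,-2\}$, we have $u_2=k^2+k\geq2|k|\geq2$. Whenever $u_j\geq2|k|$, we have $|k|\leq u_j^2/4$ and so $u_{j+1}\geq\frac34u_j^2\geq u_j$. Thus $\frac34u_2\geq L$ and $\frac34u_{j+1}\geq(\frac34u_j)^2$ for $j\geq2$, whence
\begin{equation}\label{lower}
u_j\geq L^{2^{j-2}}\qquad\text{for } j\geq2.
\end{equation}
Next, if $P\in\Z[X]$ and $M\geq\max\{\|P\|,H/5\}$, then $\|f(P)\|\leq(2M)^2+M\leq5M^2$. By induction,
\begin{equation}\label{upper}
\|f^j(P)\|\leq \tfrac15H^{2^j}\qquad\text{for } j\geq0 \text{ and } P\in\{0,\;\gamma,\;X+c\}.
\end{equation}

\begin{lemma}\label{prime}
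If $n>n_\phi$ and $f^{n-1}$ is irreducible, then there is a prime $p\nmid 2c_1\cdots c_{n-1}$ such that $v_p(c_n)$ is odd.
\end{lemma}

\begin{proof}
For $1\leq j<n$ we have $f^{n-1}=f^j\circ f^{n-1-j}$, so $f^j$ is irreducible and has no rational root. Therefore, with $m=\lfloor n/2\rfloor$, the integers
\[c_n=f^{n-1}(c)\qquad\text{and}\qquad D=2\prod_{j=1}^{m}f^j(\gamma)\,f^j(0)\]
are nonzero. Write $c_n=dy^2$ with $d,y\in\Z$ and $d$ square-free, and suppose that the lemma fails. Then each odd prime $p\mid d$ divides some $c_i=f^i(\gamma)$ with $1\leq i<n$, and so
\[f^{n-i}(0)\equiv f^{n-i}(c_i)=c_n\equiv0\pmod p.\]
One of $i$ and $n-i$ is at most $m$, so $p\mid D$. Hence $d\mid D$.

The polynomial $g(X)=d\,X\,f^r(X+c)$ has degree $2^r+1$, and it is separable because $f^r$ is irreducible and not linear. At the square of $u=u_{n-r-1}$ it takes the value
\[g(u^2)=d\,u^2f^r(c_{n-r})=d\,u^2c_n=(duy)^2.\]
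By \eqref{upper}, $\|g\|\leq\frac15H^4|D|\leq H^{4+(4+8+\dots+2^{m+1})}=H^{2^{m+2}}$. So \eqref{lower} and Conjecture \ref{conj} give
\[L^{2^{n-4}}\leq u^2\leq\|g\|^C\leq H^{C\,2^{n/2+2}}.\]
Taking logarithms yields $2^{n/2}\leq64\,C\nu$, which contradicts $n>n_\phi$.
\end{proof}

\begin{lemma}\label{swap}
If $n>n_\phi$ and $f^{n-1}$ is irreducible, then $f^n$ is irreducible and $G_n(f)$ contains the kernel of $\Aut(T_n)\to\Aut(T_{n-1})$.
\end{lemma}

\begin{proof}
Take $p$ from Lemma \ref{prime} and embed $\overline{\Q}$ in $\overline{\Q}_p$. Let $U$ be the maximal unramified extension of $\Q_p$, with valuation ring $R$. Since $p$ is odd, a nonzero element of $R$ is a square exactly when its valuation is even. The children of a vertex $\alpha$ are $\gamma\pm\sqrt{\alpha-c}$, and
\begin{equation}\label{norm}
\prod_{f^j(\alpha)=0}(c-\alpha)=f^j(c)=c_{j+1}.
\end{equation}

We claim that for $0\leq j\leq n-1$, the $2^j$ roots of $f^j$ lie in $R$ and are distinct modulo $p$. This is clear for $j=0$. If it holds for some $j<n-1$, then every factor in \eqref{norm} is a unit, because $c_{j+1}$ is. So the two children of each $\alpha$ lie in $R$ and differ by the unit $2\sqrt{\alpha-c}$. Children of different parents are incongruent because their images under $f$ are. The claim follows.

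Now take $j=n-1$. By the claim, at most one factor in \eqref{norm} is a nonunit. Since $v_p(c_n)$ is odd, one factor has odd valuation and the others are units. Hence $f^n$ is separable, and all its roots lie in $U$ except for one pair of siblings, which are conjugate over $U$. Restricting an automorphism of $\overline{\Q}_p/U$ that exchanges them, we find that $G_n(f)$ contains the transposition of this pair.

As $f^{n-1}$ is irreducible, $G_n(f)$ is transitive on level $n-1$. By conjugation it contains the transposition of every pair of siblings at level $n$. These transpositions generate the kernel, and they make $G_n(f)$ transitive on level $n$.
\end{proof}

Suppose that $f^{n_\phi}$ is irreducible. By Lemma \ref{swap} and induction, for every $n>n_\phi$ the iterate $f^n$ is irreducible and $G_n(f)$ is the full preimage of its quotient $G_{n-1}(f)$. Hence $f$ is stable, and $G_\infty(f)$ is the full preimage of $G_{n_\phi}(f)$. In particular,
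\begin{equation}\label{index}
[\Aut(T_\infty):G_\infty(f)]=[\Aut(T_{n_\phi}):G_{n_\phi}(f)]\leq 2^{2^{n_\phi}-1}/2^{n_\phi}.
\end{equation}
The hypotheses of (1) and (2) each imply that $f^{n_\phi}$ is irreducible, so \eqref{index} proves both.
\end{proof}

The only quantity in \eqref{level} that cannot be computed from $\phi$ is the conjectural exponent $C$. For example, $\phi(x)=x^2+t$ has $\nu\leq6$, and so $n_\phi\leq19+2\log_2C$. For this family Hindes expects that level $3$ already decides surjectivity \cite[Conjecture 2]{Hindes}; see Stoll \cite{Stoll92,Stoll26} for unconditional results under congruence conditions on $a$. As for $F_\phi$, its elements give postcritically finite maps, whose arboreal images have infinite index \cite[Theorem 3.1]{Survey}. So any $a\in F_\phi$ with $\phi_a$ stable has to be excluded from (2).

It remains to deduce Corollary \ref{Hilbert}.

\begin{proof}[Proof \,(Corollary)]
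By Hilbert's irreducibility theorem \cite[\S3.3]{Serre}, for $a$ outside a thin set, $\phi_a^{n_\phi}$ is irreducible with Galois group $G_{n_\phi}(\phi)$. Add $F_\phi$ to this set. For the remaining $a$, Theorem \ref{Rigidity} shows that $\phi_a$ is stable and that the index equals $[\Aut(T_{n_\phi}):G_{n_\phi}(\phi)]$. This proves (1), and (2) follows from the density theorem recalled before the corollary.
\end{proof}

\textbf{Acknowledgements:} The rigidity theorem is due to Hindes. So are the plan of Lemma \ref{prime}, its auxiliary curves (up to translation), and the use there of the cut at $n/2$; all are taken from \cite{Hindes}. An earlier estimate for the old primes in an orbit was given by Gratton, Nguyen and Tucker \cite{GNT}, and elementary growth estimates for integer critical orbits were used by Doerksen and Haensch \cite{DH}. That a new prime of odd multiplicity forces maximality goes back to Stoll \cite{Stoll92} and Jones \cite{Jones08}. Obtaining transpositions from inertia is a classical device, which was applied to iterates in \cite{Odoni,JKMT,LooperOdoni}, among other places.

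\begin{thebibliography}{99}

\bibitem{DH} K. Doerksen and A. Haensch, \emph{Primitive prime divisors in zero orbits of polynomials}, Integers \textbf{12} (2012).

\bibitem{GNT} C. Gratton, K. Nguyen and T. J. Tucker, \emph{ABC implies primitive prime divisors in arithmetic dynamics}, Bull. Lond. Math. Soc. \textbf{45} (2013); arXiv:1208.2989.

\bibitem{Hindes} W. Hindes, \emph{The Vojta conjecture implies Galois rigidity in dynamical families}, Proc. Amer. Math. Soc. \textbf{144} (2016); arXiv:1412.8206. Numbering refers to the arXiv version.

\bibitem{Ih} S. Ih, \emph{Height uniformity for algebraic points on curves}, Compositio Math. \textbf{134} (2002).

\bibitem{Ingram} P. Ingram, \emph{Lower bounds on the canonical height associated to the morphism $\phi(z)=z^d+c$}, Monatsh. Math. \textbf{157} (2009).

\bibitem{Jones08} R. Jones, \emph{The density of prime divisors in the arithmetic dynamics of quadratic polynomials}, J. Lond. Math. Soc. (2) \textbf{78} (2008).

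\bibitem{Jones12} R. Jones, \emph{An iterative construction of irreducible polynomials reducible modulo every prime}, J. Algebra \textbf{369} (2012).

\bibitem{Survey} R. Jones, \emph{Galois representations from pre-image trees: an arboreal survey}, Publ. Math. Besan\c{c}on (2013), 107--136.

\bibitem{JKMT} J. Juul, P. Kurlberg, K. Madhu and T. J. Tucker, \emph{Wreath products and proportions of periodic points}, Int. Math. Res. Not. (2016); arXiv:1410.3378.

\bibitem{LooperOdoni} N. R. Looper, \emph{Dynamical Galois groups of trinomials and Odoni's conjecture}, Bull. Lond. Math. Soc. \textbf{51} (2019); arXiv:1609.03398.

\bibitem{Looper} N. R. Looper, \emph{The $abc$-conjecture implies uniform bounds on dynamical Zsigmondy sets}, Trans. Amer. Math. Soc. \textbf{373} (2020); arXiv:1711.01507.

\bibitem{Odoni} R. W. K. Odoni, \emph{The Galois theory of iterates and composites of polynomials}, Proc. London Math. Soc. (3) \textbf{51} (1985).

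\bibitem{Serre} J.-P. Serre, \emph{Topics in Galois Theory}, Jones and Bartlett, 1992.

\bibitem{Silverman} J. H. Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Graduate Texts in Mathematics 106, Springer, 2009.

\bibitem{Stoll92} M. Stoll, \emph{Galois groups over $\Q$ of some iterated polynomials}, Arch. Math. (Basel) \textbf{59} (1992).

\bibitem{Stoll11} M. Stoll, \emph{Rational points on curves}, J. Th\'eor. Nombres Bordeaux \textbf{23} (2011); arXiv:1008.1905.

\bibitem{Stoll26} M. Stoll, \emph{When do all iterates of $x^2+a$ have maximal Galois group?}, preprint (2026), arXiv:2611.14014.

\end{thebibliography}
\end{document}
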